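\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\bR\!\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Perf}{\mathfrak{Perf}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\opp}{\mathrm{op}}
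\newcommand{\id}{\operatorname{id}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sira}{\xrightarrow{\sim}}

\title[Fourier-Mukai kernels and dg bimodules]{A short proof of the
correspondence between Fourier-Mukai kernels and dg bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lunts and Schn\"urer that
compact generators turn Fourier-Mukai functors into derived tensor
products with dg bimodules. Once the kernel is written in terms of
the bimodule, the theorem reduces to the K\"unneth formula. The proof
needs no special enhancements and applies to all quasi-compact
quasi-separated schemes over a field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be quasi-compact quasi-separated schemes over a field
$k$, and write $\Dqc$ for the derived category of complexes with
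quasi-coherent cohomology. With $p$ and $q$ denoting the projections
of $X\times Y$ to $X$ and $Y$, the Fourier-Mukai functor of a kernel
$K\in\Dqc(X\times Y)$ is
\[
  \Phi_K=\bR q_*(p^*(-)\otimes^{\bL}K)\colon \Dqc(X)\ra\Dqc(Y).
\]
Pick compact generators $E$ of $\Dqc(X)$ and $F$ of $\Dqc(Y)$, with
derived endomorphism dg algebras $A$ and $B$. The vertical arrows in
the diagram
\[
  \xymatrix@C4em{
    {\Dqc(X)} \ar[r]^-{\Phi_K} \ar[d]_-{\RHom(E,-)}^-{\sim} &
    {\Dqc(Y)} \ar[d]^-{\RHom(F,-)}_-{\sim}\\
    {D(A)} \ar[r]^-{-\otimes^{\bL}_A M} & {D(B)}
  }
\]
are then equivalences, and one asks for a dg bimodule $M$ that
describes $\Phi_K$ on the algebraic side.

\begin{theorem}[{Kernels versus bimodules, see Theorem~\ref{t:main}}]
\label{t:intro}
There is an equivalence
\[
  \theta=\RHom(E^\vee\boxtimes F,-)\colon
  \Dqc(X\times Y)\sira D(A^\opp\otimes B).
\]
For $M=\theta(K)$, the two paths in the diagram are isomorphic as
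triangulated functors, naturally in $K$.
\end{theorem}

The correspondence between kernels and bimodules goes back to To\"en
\cite[Thm.~8.9]{toen}, who asserted its compatibility with
Fourier-Mukai functors \cite[after Cor.~8.12]{toen}. Lunts and
Schn\"urer \cite[Thm.~1.1, Thm.~6.4]{LS} proved that the diagram
commutes under the following assumptions: $X$ and $Y$ are separated,
$X$, $Y$ and $X\times Y$ are Noetherian, and all perfect complexes on
$X$ and $Y$ are isomorphic to bounded complexes of vector bundles. A
proof of To\"en's assertion in full generality is announced in
\cite[proof of Prop.~1.6]{CO} and in \cite{CNS}. Both articles rely on
\cite{LS} in the meantime, and we have not seen the announced proof.
We work over a field throughout.

The obstacle is that $A$ and $B$ must act on actual complexes, and an
action does not pass to an arbitrary h-flat or h-injective resolution.
In \cite{LS} this is handled by constructing two \v{C}ech
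enhancements, a duality between them that is compatible with
pullbacks, and a \v{C}ech model of $\Phi_K$. There are also two
general frameworks for such questions: the $\infty$-categorical theory
of integral transforms of Ben-Zvi, Francis and Nadler \cite{BFN}, and
Schn\"urer's lift of the six operations to dg enhancements by means of
enriched model categories \cite{six}.

Our proof uses none of these constructions. We start from the bimodule
$M$ instead of the kernel. If $M$ is h-projective, its kernel is the
underived tensor product
\[
  K=M\otimes_{A^\opp\otimes B}(E^\vee\boxtimes F),
\]
and tensoring $K$ with $p^*G$ merely replaces $E^\vee$ by
$G\otimes E^\vee$. The comparison between the two paths is then given
by the formula $r\otimes m\mapsto(f\mapsto r\otimes m\otimes f)$. It
suffices to test it on the free bimodule of rank one, where it is the
K\"unneth isomorphism. We never need to lift an action to a resolution
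of a complex of sheaves.

The ingredients are known. The generator $E^\vee\boxtimes F$ comes
from \cite{BvdB} and is used to define $\theta$ in
\cite[Prop.~6.2]{LS}. Dualizing into an injective resolution in order
to keep an action appears in \cite[4.3]{LS}. Testing on a free module
is Keller's d\'evissage \cite[4.2]{keller}; in \cite{LS} it is applied
to the argument of $\Phi_K$, and here it is applied to the kernel. For
a tilting bundle $E=F$ and $M=A$, the above formula for $K$ is King's
resolution of the diagonal \cite{king}.

Section~\ref{s:prelim} recalls standard material, and
section~\ref{s:FM} contains the proof. Appendix~\ref{s:cech} is not
needed for Theorem~\ref{t:intro}. It checks that the version
\cite[Thm.~6.4]{LS}, whose statement involves \v{C}ech dg algebras, is
a special case of Theorem~\ref{t:main}. No result of \cite{LS} is
assumed.

\subsection*{Conventions}

All schemes are quasi-compact and quasi-separated over the field $k$,
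and products are taken over $k$. A complex on $X$ is an unbounded
complex of $\cO_X$-modules, and $D(X)$ is the derived category of
these. An unadorned $\otimes$ is taken over the structure sheaf for
sheaves and over $k$ otherwise. We write $\Hom_X$ and $\sHom$ for the
underived global and local Hom complexes, $H$ for total cohomology, and
$\Ext_X(P,G)=\bigoplus_n\Hom_{D(X)}(P,G[n])$.

Dg algebras are over $k$ and dg modules are right modules, so a dg
$A^\opp\otimes B$-module is an $A$-$B$-bimodule. An action of $A$ on a
complex $E$ is a morphism $A\ra\Hom_X(E,E)$ of dg algebras, and a right
action of $A$ is an action of $A^\opp$. The Koszul sign rule is in
force.

\section{Derived categories of sheaves and their generators}
\label{s:prelim}

\subsection{Standard facts}
\label{s:facts}

Let $\Perf(X)\subset\Dqc(X)$ be the category of perfect complexes,
i.\,e.\ of objects locally isomorphic to bounded complexes of vector
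bundles. An object $E\in\Dqc(X)$ is a generator if $\Ext_X(E,G)\neq0$
for all nonzero $G\in\Dqc(X)$. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:res}
Every complex has an h-flat resolution, and an h-injective resolution
consisting of injective sheaves (\cite{spaltenstein},
\cite[Tag~079P]{stacks}). The functors $\otimes^\bL$, $\bL f^*$ and
$\bR f_*$ preserve $\Dqc$ (\cite[2.5, 3.9]{lipman}).

\item\label{f:gen}
The compact objects of $\Dqc(X)$ are the perfect complexes, and a
perfect generator exists. A perfect complex is a generator if and only
if the smallest thick subcategory containing it is $\Perf(X)$
(\cite[Thm.~3.1.1, Thm.~2.1.2]{BvdB}).

\item\label{f:dual}
The functor $(-)^\vee=\bR\sHom(-,\cO_X)$ is an equivalence
$\Perf(X)^\opp\sira\Perf(X)$, and
$\bR\sHom(P,-)\cong P^\vee\otimes^\bL(-)$ for perfect $P$
(\cite[Tag~08DQ]{stacks}).

\item\label{f:BN}
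If $X$ is separated, for example affine, then
$D(\Qcoh(X))\ra\Dqc(X)$ is an equivalence (\cite[Cor.~5.5]{BN}).

\item\label{f:dev}
For a dg algebra $A$, the homotopy category of h-projective dg
$A$-modules is equivalent to $D(A)$. A strictly full triangulated
subcategory of $D(A)$ that contains $A$ and is closed under coproducts
is all of $D(A)$ (\cite[3.1, 4.2]{keller}). In particular, a morphism
between coproduct preserving triangulated functors on $D(A)$ is
invertible if it is invertible at $A$. We refer to both statements as
\textbf{d\'evissage}.
\end{enumerate}

\subsection{Generating pairs}

\begin{definition}
A \textbf{generating pair} $(E,A)$ on $X$ consists of a perfect
generator $E$ of $\Dqc(X)$ and a dg algebra $A$ acting on $E$ such that
$H(A)\ra\Ext_X(E,E)$ is bijective.
\end{definition}

Any compact generator gives a generating pair: take an h-injective
resolution $E$ of it and $A=\Hom_X(E,E)$.

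\begin{lemma}[{cf.\ \cite[4.2, 4.3]{keller}}]
\label{l:keller}
For a generating pair $(E,A)$ on $X$, the functor
$\RHom_X(E,-)\colon\Dqc(X)\ra D(A)$ is an equivalence. A quasi-inverse
maps an h-projective dg module $N$ to $N\otimes_AE$.
\end{lemma}

\begin{proof}
The identity $\Hom_X(N\otimes_AE,I)=\Hom_A(N,\Hom_X(E,I))$, for $N$
h-projective and $I$ h-injective, gives an adjunction between $D(A)$
and $D(X)$. The left adjoint lands in $\Dqc(X)$ by d\'evissage. The
unit is invertible at $A$ by assumption, and hence everywhere by
d\'evissage, since $E$ is compact. It follows that $\RHom_X(E,-)$
annihilates the cone of the counit at any object of $\Dqc(X)$. This
cone is zero because $E$ is a generator.
\end{proof}

\subsection{Products and the K\"unneth formula}
\label{s:products}

For complexes $G$ on $X$ and $G'$ on $Y$ put
$G\boxtimes G'=p^*G\otimes q^*G'$. Its stalk at a point lying over
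$x\in X$ and $y\in Y$ is a localization of the complex
$G_x\otimes_k G'_y$ of $\cO_{X,x}\otimes_k\cO_{Y,y}$-modules. So
$\boxtimes$ preserves quasi-isomorphisms in each variable and agrees
with its derived functor. In particular it preserves $\Dqc$ and
$\Perf$. The next two statements are well known; we include their short
proofs.

\begin{proposition}[{K\"unneth formula, cf.\ \cite[3.10]{lipman},
\cite[Prop.~4.8]{LS}}]
\label{p:kuenneth}
Let $P\in\Perf(X)$, $Q\in\Perf(Y)$, $G\in\Dqc(X)$ and $G'\in\Dqc(Y)$.
Then the following map is bijective:
\[
  \boxtimes\colon\Ext_X(P,G)\otimes\Ext_Y(Q,G')\ra
  \Ext_{X\times Y}(P\boxtimes Q,G\boxtimes G').
\]
\end{proposition}

\begin{proof}
Assume first that $X$ and $Y$ are affine. Their structure sheaves are
generators, so by \ref{f:gen} we may take $P=\cO_X$ and $Q=\cO_Y$. By
\ref{f:BN}, $G$ and $G'$ come from complexes $N$ and $N'$ of modules.
Our map is then the isomorphism $H(N)\otimes H(N')\ra H(N\otimes N')$.

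In general, let $G$ and $G'$ be h-injective complexes of injective
sheaves, and let $G\boxtimes G'\ra L$ be a resolution of the same kind.
For quasi-compact open subsets $U\subset X$ and $V\subset Y$, the map
of the proposition is the cohomology of
\[
  \Hom_U(P,G)\otimes\Hom_V(Q,G')\ra\Hom_{U\times V}(P\boxtimes Q,L).
\]
The sheaf of homomorphisms into an injective sheaf is flabby, so the
two sides have compatible short exact Mayer-Vietoris sequences, in $U$
and in $V$. Hence the claim holds for $U'\cup U''$ if it holds for
$U'$, $U''$ and $U'\cap U''$, and likewise in $V$. Induction on the
size of an affine covering, first for separated and then for arbitrary
quasi-compact open subsets, reduces us to the affine case.
\end{proof}

\begin{corollary}[{cf.\ \cite[Lemma~3.4.1]{BvdB}}]
\label{c:product}
If $(P,A)$ and $(Q,B)$ are generating pairs on $X$ and $Y$, then
$(P\boxtimes Q,A\otimes B)$ is a generating pair on $X\times Y$.
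\end{corollary}

\begin{proof}
By Proposition~\ref{p:kuenneth} we only have to see that $P\boxtimes Q$
is a generator. Let $K\in\Dqc(X\times Y)$ satisfy
\[
  0=\Ext_{X\times Y}(P\boxtimes Q,K)
   =\Ext_X(P,\bR p_*(q^*Q^\vee\otimes^\bL K)).
\]
Then $\bR p_*(q^*Q^\vee\otimes^\bL K)=0$. Taking cohomology over an
affine open $U\subset X$ gives $\Ext_Y(Q,\bR q_*(K|_{U\times Y}))=0$,
so $\bR q_*(K|_{U\times Y})=0$. Thus $\bR\Gamma(U\times V,K)=0$ for all
affine open $U\subset X$ and $V\subset Y$, and $K=0$.
\end{proof}

\section{Fourier-Mukai functors}
\label{s:FM}

Fix generating pairs $(E,A)$ on $X$ and $(F,B)$ on $Y$, and an
injective resolution $\cO_X\ra J$. The complex $\sHom(E,J)$ represents
$E^\vee$, and $A$ acts on it from the right by precomposition. By a
\textbf{dual} of $E$ we mean a complex $E'$ with a right action of $A$,
together with an $A$-linear quasi-isomorphism $E'\ra\sHom(E,J)$. Fix
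such a dual. The reader may take $E'=\sHom(E,J)$; another choice occurs
only in the appendix.

By \ref{f:gen} and \ref{f:dual}, $(E',A^\opp)$ is a generating pair. So
Lemma~\ref{l:keller} and Corollary~\ref{c:product} provide equivalences
\begin{align*}
  \theta_X=\RHom_X(E,-)&\colon\Dqc(X)\sira D(A),\\
  \theta_Y=\RHom_Y(F,-)&\colon\Dqc(Y)\sira D(B),\\
  \theta=\RHom_{X\times Y}(E'\boxtimes F,-)&\colon
  \Dqc(X\times Y)\sira D(A^\opp\otimes B).
\end{align*}

\begin{lemma}
\label{l:R}
Let $G\in\Dqc(X)$ be h-flat and let $G\otimes J\ra I$ be an h-injective
resolution. Consider $R=\sHom(E,I)$ with its right action of $A$.
\begin{enumerate}
\item\label{l:R-sections}
The dg $A$-module $\Gamma(R)$ of global sections represents
$\theta_X(G)$, and the canonical map $H(\Gamma(R))\ra\Ext_X(\cO_X,R)$
is bijective.
\item\label{l:R-nu}
The following $A$-linear map is a quasi-isomorphism:
\[
  \nu\colon G\otimes E'\ra G\otimes\sHom(E,J)\ra
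  \sHom(E,G\otimes J)\ra R.
\]
In particular $R\in\Dqc(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:R-sections}
As $G$ is h-flat, $G\ra G\otimes J\ra I$ is an h-injective resolution
of $G$. So $\Gamma(R)=\Hom_X(E,I)$ represents $\theta_X(G)$. The second
claim does not involve $A$. If $P\ra E$ is an h-flat resolution, then
$\sHom(P,I)$ is h-injective, and $R\ra\sHom(P,I)$ is a
quasi-isomorphism on sections over every open subset. The claim
follows.

\ref{l:R-nu}
The first arrow is a quasi-isomorphism since $G$ is h-flat. The map
$G\otimes\sHom(P,J)\ra\sHom(P,I)$ is defined and natural for all
complexes $P$, and both sides preserve quasi-isomorphisms in $P$. To
show that it is a quasi-isomorphism for $P=E$, we may therefore work
locally and replace $E$ by a bounded complex $P$ of vector bundles. The
map is then the tensor product of $\sHom(P,\cO_X)$ with the
quasi-isomorphism $G\otimes J\ra I$.
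\end{proof}

\begin{theorem}[Kernels versus bimodules]
\label{t:main}
Let $X$ and $Y$ be quasi-compact quasi-separated schemes over a field,
with generating pairs $(E,A)$ and $(F,B)$, and let $E'$ be a dual of
$E$. Then there is an isomorphism
\[
  \theta_X(G)\otimes^\bL_A\theta(K)\cong\theta_Y(\Phi_K(G))
\]
in $D(B)$, natural in $G\in\Dqc(X)$ and $K\in\Dqc(X\times Y)$. For
fixed $K$ it is an isomorphism of triangulated functors.
\end{theorem}

\begin{proof}
For a complex $R$ on $X$ with a right action of $A$ and an h-projective
dg $A^\opp\otimes B$-module $M$, consider the complex
\[
  T(R,M)=M\otimes_{A^\opp\otimes B}(R\boxtimes F)
\]
on $X\times Y$. We write its local generators in the order
$r\otimes m\otimes f$, so that $A$ moves across the first tensor sign
and $B$ across the second. The functor $T(R,-)$ is triangulated,
preserves coproducts, and maps $A^\opp\otimes B$ to $R\boxtimes F$.

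Let $M$ be an h-projective resolution of $\theta(K)$. By
Lemma~\ref{l:keller} we may identify $K$ with $T(E',M)$. We may also
assume that $G$ is h-flat. Let $R$ and $\nu$ be as in Lemma~\ref{l:R}.

We first express both sides in terms of $R$ and $M$. Since $k$ is a
field, d\'evissage shows that $-\otimes_AM$ preserves acyclic dg
modules. Hence
\begin{equation}
\label{eq:left}
  \theta_X(G)\otimes_A^\bL\theta(K)\cong\Gamma(R)\otimes_AM.
\end{equation}
Since $p^*G$ is h-flat, we have
\[
  p^*G\otimes^\bL K=p^*G\otimes T(E',M)=T(G\otimes E',M)
  \xrightarrow{T(\nu,M)}T(R,M).
\]
For $M=A^\opp\otimes B$ the arrow is the quasi-isomorphism
$\nu\boxtimes\id_F$, so by d\'evissage it is a quasi-isomorphism for
all $M$. In particular $T(R,M)\in\Dqc(X\times Y)$. The functor $q_*$
preserves h-injective complexes because $q^*$ is exact, and the identity
$\Hom_Y(F,q_*(-))=\Hom_{X\times Y}(q^*F,-)$ is $B$-linear. Therefore
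\begin{equation}
\label{eq:right}
  \theta_Y(\Phi_K(G))\cong\RHom_{X\times Y}(q^*F,T(R,M)).
\end{equation}

We compare \eqref{eq:left} and \eqref{eq:right} by the morphism of dg
$B$-modules
\[
  \tau_M\colon\Gamma(R)\otimes_AM\ra\Hom_{X\times Y}(q^*F,T(R,M))
  \ra\RHom_{X\times Y}(q^*F,T(R,M)).
\]
Its first arrow is $r\otimes m\mapsto(f\mapsto r\otimes m\otimes f)$,
and its second arrow comes from an h-injective resolution of $T(R,M)$.
As $M$ varies, $\tau$ is a morphism of triangulated functors
$D(A^\opp\otimes B)\ra D(B)$. Both functors preserve coproducts, the
target because $q^*F$ is perfect and hence compact. By d\'evissage it
remains to consider $M=A^\opp\otimes B$. In this case $\tau_M$ is
\[
  \Gamma(R)\otimes B\ra
  \RHom_{X\times Y}(\cO_X\boxtimes F,R\boxtimes F),
  \qquad r\otimes b\mapsto r\boxtimes b.
\]
We have $H(\Gamma(R))=\Ext_X(\cO_X,R)$ by Lemma~\ref{l:R}, and
$H(B)=\Ext_Y(F,F)$. So $H(\tau_M)$ is the K\"unneth isomorphism of
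Proposition~\ref{p:kuenneth}. Thus $\tau_M$ is invertible for all $M$.

Finally, h-injective resolution is a triangulated endofunctor of the
homotopy category of complexes, with a morphism from the identity
functor. So all maps above are natural and compatible with shifts as
$G$ and $M$ vary in the homotopy categories of h-flat objects of
$\Dqc(X)$ and of h-projective dg modules. Inverting quasi-isomorphisms
in these categories gives $\Dqc(X)$ and $D(A^\opp\otimes B)$, and the
isomorphism descends.
\end{proof}

\begin{remark}
\label{r:separated}
Let $X$ and $Y$ be separated. The equivalences of \ref{f:BN} commute
with $p^*$ and $q^*$, and hence with the right adjoint $\bR q_*$ of
$q^*$. They commute with $\otimes^\bL$ because every object of $\Dqc$
is isomorphic to an h-flat complex of quasi-coherent sheaves
\cite[Prop.~1.1]{AJL}. So Theorem~\ref{t:main} also holds with
$D(\Qcoh(-))$ in place of $\Dqc(-)$. In this form it contains
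\cite[Thm.~1.1]{LS}.
\end{remark}

\appendix

\section{\v{C}ech dg algebras}
\label{s:cech}

The statement \cite[Thm.~6.4]{LS} concerns particular dg algebras and
underived $\Hom$ functors. We recall them from \cite[3.2]{LS} and check
that they fit into section~\ref{s:FM}. The arguments for
Lemma~\ref{l:cech} are adapted from \cite[Prop.~3.7, Lemma~3.9]{LS}.

Let $X$ be separated, with a finite ordered affine open covering
$(U_s)_{s\in S}$. For $\emptyset\neq\alpha\subset S$, let $u_\alpha$ be
the inclusion of the affine open subset
$U_\alpha=\bigcap_{s\in\alpha}U_s$. A bounded complex $V$ of vector
bundles has two \v{C}ech resolutions
\[
  \cC_!(V)\ra V\ra\cC_*(V),
\]
obtained by totalizing the complexes $u_{\alpha!}u_\alpha^*V$ and
$u_{\alpha*}u_\alpha^*V$, respectively. Let $\End_!(V)$ be the dg
algebra of those endomorphisms of $\cC_!(V)$ whose component from
$\alpha$ to $\beta$ is zero unless $U_\alpha\subset U_\beta$. Let
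$\End_*(V)$ be the dg algebra of those endomorphisms of $\cC_*(V)$
whose component from $\beta$ to $\alpha$ is zero unless
$U_\alpha\subset U_\beta$. By adjunction, each permitted component
ranges over $\Hom_{U_\alpha}(V,V)$ in both cases.

Write $V^\vee=\sHom(V,\cO_X)$. Adjunction also gives
$\cC_*(V)=\sHom(\cC_!(V^\vee),\cO_X)$. Transposition is bijective on
each permitted component, so it identifies $\End_!(V^\vee)$ with
$\End_*(V)^\opp$.

\begin{lemma}
\label{l:cech}
Let $X$ and $V$ be as above.
\begin{enumerate}
\item\label{l:cech-hom}
Let $P$ be a bounded complex whose terms are finite sums of sheaves
$u_!\mathcal{W}$, with $u\colon U\ra X$ the inclusion of an affine open
subset and $\mathcal{W}$ a vector bundle on $U$. Then
$\Hom_X(P,G)\ra\RHom_X(P,G)$ is a quasi-isomorphism for every complex
$G$ of quasi-coherent sheaves.
\item\label{l:cech-pair}
If $V$ is a generator, then $(\cC_!(V),\End_!(V))$ and
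$(\cC_*(V),\End_*(V))$ are generating pairs, and $\cC_!(V^\vee)$ is a
dual of $\cC_*(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:cech-hom}
We may assume $P=u_!\mathcal{W}$. The map becomes
$\Hom_U(\mathcal{W},G|_U)\ra\RHom_U(\mathcal{W},G|_U)$. It is a
quasi-isomorphism by \ref{f:BN}, as $\mathcal{W}$ is projective in
$\Qcoh(U)$.

\ref{l:cech-pair}
For the first pair it suffices, by \ref{l:cech-hom}, to show that the
map $\End_!(V)\ra\Hom_X(\cC_!(V),V)$ induced by $\cC_!(V)\ra V$ is a
quasi-isomorphism. Filter both sides by the cardinality of the source
index $\alpha$. The associated graded map is a direct sum over
$\alpha$. Up to shift, its summand for $\alpha$ is the augmentation of
the chain complex of the simplex on
$\{s\in S\mid U_\alpha\subset U_s\}$, with coefficients in
$\Hom_{U_\alpha}(V,V)$. This simplex is non-empty, so the augmentation
is a quasi-isomorphism.

The evaluation map
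\[
  \cC_!(V^\vee)\ra\sHom(\cC_*(V),\cO_X)\ra\sHom(\cC_*(V),J)
\]
is $\End_*(V)$-linear. Its composition with the quasi-isomorphism
$\sHom(\cC_*(V),J)\ra\sHom(V,J)$ is the quasi-isomorphism
$\cC_!(V^\vee)\ra V^\vee\ra\sHom(V,J)$. So $\cC_!(V^\vee)$ is a dual of
$\cC_*(V)$. By \ref{f:dual}, the claim for the second pair now follows
from the claim for the first pair, applied to the generator $V^\vee$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Thm.~6.4]{LS}}]
Let $X$ and $Y$ be separated, each with a finite ordered affine open
covering. Let $V$ and $W$ be bounded complexes of vector bundles that
generate $D(\Qcoh(X))$ and $D(\Qcoh(Y))$, and put $A=\End_*(V)$ and
$B=\End_!(W)$. Then
\begin{align*}
  \theta_X=\Hom_X(\cC_*(V),-)&\colon D(\Qcoh(X))\ra D(A),\\
  \theta_Y=\Hom_Y(\cC_!(W),-)&\colon D(\Qcoh(Y))\ra D(B),\\
  \theta=\Hom_{X\times Y}(\cC_!(V^\vee)\boxtimes\cC_!(W),-)&\colon
  D(\Qcoh(X\times Y))\ra D(A^\opp\otimes B)
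\end{align*}
are well-defined equivalences, where $\theta_X$ is evaluated on
h-injective resolutions in $\Qcoh(X)$. For every kernel $K$, the
triangulated functors $\theta_Y\circ\Phi_K$ and
$\theta_X(-)\otimes^\bL_A\theta(K)$ are isomorphic.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:cech}.\ref{l:cech-pair} we may take $E=\cC_*(V)$,
$E'=\cC_!(V^\vee)$ and $F=\cC_!(W)$ in section~\ref{s:FM}. The
canonical maps $\Hom\ra\RHom$ identify the three functors above with
the equivalences defined there. For $\theta_X$ this follows from
\ref{f:BN}, since $\cC_*(V)$ consists of quasi-coherent sheaves. For
$\theta_Y$ and $\theta$ it follows from
Lemma~\ref{l:cech}.\ref{l:cech-hom} and the identity
$u_!(-)\boxtimes v_!(-)=(u\times v)_!(-\boxtimes-)$ for open immersions
$u$ and $v$, which is checked on stalks. Now apply
Theorem~\ref{t:main} and Remark~\ref{r:separated}.
\end{proof}

\end{document}
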